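\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title[Hypergeometric theta functions]
{Hypergeometric theta functions and the leading pole of the elliptic hypergeometric integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Felder and Varchenko that hypergeometric theta functions form a basis of the space of $q$-deformed conformal blocks. It rests on the contribution of a single pole to the elliptic hypergeometric integral. The same method gives the modular transformation formulas.
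\end{abstract}
\maketitle

\section{Introduction}

Hypergeometric theta functions were introduced by Felder and Varchenko \cite{FV1} as $q$-analogues of $sl_2$ conformal blocks on a torus with one marked point. The basic theorem about them, Theorem 3.1 of \cite{FV1}, states that their defining series converge, gives an integral representation, and shows that they form a basis of a space of theta functions with prescribed zeros. Theorem 4.1 of \cite{FV1} computes the action of the modular group in this basis. Dividing by the common zeros, one obtains elliptic Macdonald polynomials. These were later related to traces of intertwining operators by Sun \cite{S}, and some of their values were found in \cite{RSV}.

The difficult points are the linear independence, for all allowed parameters, and the transformation under $\tau\mapsto-1/\tau$. In \cite{FV1} they are derived from variants of the inversion and modular relations of \cite{FV2}, and the reader is referred to the proofs in that paper. Each relation evaluates an integral of a product of two hypergeometric integrals. The method of \cite{FV2} is to transform the integrand of such a triple integral and to apply a version of Stokes' theorem.

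Here we prove both theorems without manipulating multiple integrals. We use two properties of the hypergeometric integral. It obeys resonance relations, which allow us to move an integration cycle to infinity. And at infinity it is asymptotic to a product of two theta functions, the contribution of one pole. The inversion relation then becomes the orthogonality of exponentials, and the basis theorem follows. This is the content of Sections 2 and 3. In Section 4 the same two properties reduce the modular relation to an ordinary Gaussian integral. We also correct a sign in one of the modular formulas of \cite{FV1}. Section 5 gives the consequences for elliptic Macdonald polynomials. The qKZB equations and the limit $\eta\to0$ are not discussed.

The model for our argument is the trigonometric case. There Chalykh and Etingof \cite{CE}, following \cite{EV} and \cite{GN}, prove the orthogonality of Baker--Akhiezer functions by moving the cycle to infinity. They also evaluate Gaussian integrals of these functions, which are characterized by resonance conditions \cite{C}. In that case the functions are finite sums of exponentials. What we add for the elliptic case is the estimate of Lemma \ref{l-as}, an instance of Darboux's method, and the uniqueness statement of Lemma \ref{l-un}. The elliptic resonance relations and the resulting cancellation of residues are due to \cite{FV2}; we include their proofs. We quote only standard facts on theta functions and on the elliptic gamma function.

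\section{The elliptic hypergeometric integral}

\subsection{Theta and gamma functions}
Let $\im\tau>0$, $\im\sig>0$. For $k\in\Z_{\ge0}$, the space $\Theta_k(\tau)$ consists of the entire functions with
$f(\lambda+2r+2s\tau)=e^{-2\pi ik(s^2\tau+s\lambda)}f(\lambda)$ for $r,s\in\Z$. Its even part has dimension $k+1$. Set
\[
\theta_{l,\kappa}(z,\tau)=\sum_{j\in l+2\kappa\Z}e^{\pi i\tau j^2/2\kappa+\pi ijz},
\qquad
\theta(z,\tau)=-\sum_{n\in\Z+1/2}e^{\pi i(n^2\tau+n(2z+1))}.
\]
The function $\theta$ is odd, its zeros are simple and form the lattice $\Z+\Z\tau$, and
\begin{equation}\label{e-per}
\theta(z+r+s\tau,\tau)=(-1)^{r+s}e^{-\pi is^2\tau-2\pi isz}\theta(z,\tau).
\end{equation}
Its size is measured by
\[
m(z,\tau)=\exp\bigl(\pi(\im z)^2/\im\tau\bigr).
\]
Indeed, $|\theta|/m$ is doubly periodic. So it is bounded, and it is bounded away from zero at any fixed distance from the lattice.

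Let $D(\tau)=e^{\pi i\tau/12}\prod_{r\ge1}(1-e^{2\pi ir\tau})$ be the Dedekind function. Then $\theta'(0,\tau)=2\pi D(\tau)^3$. Define $\theta_0$ by
$\theta(z,\tau)=ie^{\pi i(\tau/6-z)}D(\tau)\theta_0(z,\tau)$. By the triple product formula, the elliptic gamma function
\[
\Gamma(z)=\Gamma(z,\tau,\sig)=\prod_{r,s\ge0}
\frac{1-e^{2\pi i((r+1)\tau+(s+1)\sig-z)}}{1-e^{2\pi i(r\tau+s\sig+z)}}
\]
satisfies
\begin{equation}\label{e-gam}
\Gamma(z+\sig)=\theta_0(z,\tau)\Gamma(z),\qquad
\Gamma(z)\Gamma(-z)\theta_0(z,\sig)\theta_0(-z,\tau)=1,
\end{equation}
see \cite{FV3}. Its poles are the points of $\Z-\Z_{\ge0}\tau-\Z_{\ge0}\sig$. The pole at $0$ is simple, with residue $-e^{\pi i(\tau+\sig)/12}/(2\pi iD(\tau)D(\sig))$.

\subsection{Resonance relations}
Throughout the paper we write $a=2\eta$. Let
\begin{equation}\label{e-W}
W(t)=\frac{\Gamma(t+a)/\Gamma(t-a)}{\theta(t-a,\tau)\theta(t-a,\sig)}
=\frac{\Gamma(a+t)\Gamma(a-t)}{e^{\pi i(\tau+\sig)/6}D(\tau)D(\sig)}\,.
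\end{equation}
The first numerator is the function $\Omega_{2\eta}$ of \cite{FV1}. The second expression, also used in \cite{RSV}, follows from \eqref{e-gam}. Thus $W$ is even and $1$-periodic, and its poles in $\C/\Z$ lie in $A\cup(-A)$, where $A=a+\Z_{\ge0}\tau+\Z_{\ge0}\sig$. We call the triple $(\tau,\sig,a)$ \emph{regular} if $A$ and $-A$ are disjoint in $\C/\Z$.

Let $A_+$, $A_-$ be disjoint closed discrete subsets of a cylinder $\C/\Z$ or $\C/2\Z$, with imaginary parts bounded below on $A_+$ and above on $A_-$. Take a horizontal circle avoiding them, oriented to the right. Add small counterclockwise circles around the points of $A_+$ below it and small clockwise circles around the points of $A_-$ above it. We say that the resulting cycle \emph{separates $A_+$ from $A_-$}. By the residue theorem, all such cycles give the same integral for a function holomorphic outside $A_+\cup A_-$.

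For a regular triple, let $\gamma$ separate $A$ from $-A$, and set
\begin{gather*}
v(\lambda,\mu)=\int_\gamma W(t)\,\theta(\lambda+t,\tau)\,\theta(\mu+t,\sig)\,dt,\\
u(\lambda,\mu)=u(\lambda,\mu,\tau,\sig,\eta)=e^{-\pi i\lambda\mu/a}\,v(\lambda,\mu).
\end{gather*}
These functions are entire in $\lambda,\mu$. One cycle serves for all nearby triples, and for $\im a>0$ we may take $\gamma=[0,1]$. Hence $u$ is the function defined in \cite{FV1} by analytic continuation.

We call an entire function $f$ \emph{resonant for $(\tau,\sig,a)$} if
\begin{equation}\label{e-res}
f(a+r+s\tau)=e^{2\pi is(\sig-2a)}f(-a+r+s\tau),\qquad r,s\in\Z.
\end{equation}

\begin{lemma}[cf.\ \cite{FV2}]\label{l-res}
We have $u(-\lambda,-\mu)=u(\lambda,\mu)$. The function $u$ is resonant in $\lambda$ for $(\tau,\sig,a)$, and in $\mu$ for $(\sig,\tau,a)$.
\end{lemma}

\begin{proof}
The first claim follows from the substitution $t\mapsto-t$. Since $u$ is symmetric under $(\lambda,\tau)\leftrightarrow(\mu,\sig)$, it remains to prove resonance in $\lambda$. Set $h_\pm(t)=W(t)\theta(t\pm a,\tau)\theta(\mu+t,\sig)$. By \eqref{e-per},
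\[
v(\pm a+r+s\tau,\mu)=(-1)^{r+s}e^{-\pi is^2\tau\mp2\pi isa}\int_\gamma h_\pm(t)e^{-2\pi ist}dt .
\]
By \eqref{e-gam}, we have $h_-(t+\sig)=e^{-2\pi i\mu}h_+(t)$, and the poles of $h_-$ lie in $(A+\sig)\cup(-A)$. Both $\gamma$ and $\gamma+\sig$ separate $A+\sig$ from $-A$. Therefore
\[
\int_\gamma h_-(t)e^{-2\pi ist}dt=e^{-2\pi i(\mu+s\sig)}\int_\gamma h_+(t)e^{-2\pi ist}dt,
\]
which is \eqref{e-res} for $u$.
\end{proof}

\subsection{The leading pole}
The highest point of $-A$ is $-a$, where $W$ has at most a simple pole. Set
\begin{equation}\label{e-c}
c=-2\pi i\res_{-a}W=2\pi i\res_{a}W=
\frac{e^{-\pi i(\tau+\sig)/12}\,\Gamma(2a)}{D(\tau)^2D(\sig)^2}\,.
\end{equation}

\begin{lemma}\label{l-as}
Let $y=\im\lambda/\im\tau+\im\mu/\im\sig$. For each regular triple there are $\delta,\delta'>0$ such that, uniformly in $\lambda,\mu\in\C$,
\[
v(\lambda,\mu)=c\,\theta(\lambda-a,\tau)\theta(\mu-a,\sig)
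+m(\lambda-a,\tau)m(\mu-a,\sig)\,O\bigl(e^{-\delta y}+e^{-\delta'y}\bigr).
\]
\end{lemma}

\begin{proof}
Take the horizontal circle of $\gamma$ below both $a$ and $-a$. The small circle around $-a$ gives the first term. The rest of $\gamma$ is a compact set on which $\im(t+a)<0$. On it the integrand is bounded by a constant times
$m(\lambda-a,\tau)m(\mu-a,\sig)e^{2\pi y\im(t+a)}$.
\end{proof}

Below, $\delta$ denotes a positive constant which may change from one estimate to the next.

\section{Hypergeometric theta functions}

\subsection{Definition}
From now on $\kappa\ge4$ is an integer, $\sig=-\kappa a=-2\eta\kappa$, and
\begin{equation}\label{e-hyp}
\im\eta<0,\qquad \im\tau>0,\qquad j\tau+4\eta\notin\Z\quad(j=1,2,\dots).
\end{equation}
As $\im a<0$, the last condition means that $2a\notin\Z+\Z\tau$. Since $\im(2a+\sig)>0$, the triple $(\tau,\sig,a)$ is regular. So is $(\tau,\sig,-a)$, and we mark the objects attached to it by a star. Let
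\[
Q(\mu,\sig,\eta)=\frac{\theta(2a,\sig)\,\theta'(0,\sig)}{\theta(\mu-a,\sig)\,\theta(\mu+a,\sig)}\,,
\qquad e_j=e^{\pi i(\tau+2a)j^2/2\kappa}.
\]
An integer $l$ is \emph{admissible} if $l\not\equiv\pm1\bmod\kappa$, that is, if $Q(al,\sig,\eta)$ is finite. For such $l$ set
\begin{gather*}
\widetilde\Delta_{l,\kappa}(\lambda,\tau,\eta)=\sum_{j\in l+2\kappa\Z}e_j\,Q(aj,\sig,\eta)\,u(\lambda,aj),\\
\Delta_{l,\kappa}(\lambda,\tau,\eta)=\widetilde\Delta_{l,\kappa}(\lambda,\tau,\eta)-\widetilde\Delta_{l,\kappa}(-\lambda,\tau,\eta).
\end{gather*}
By Lemma \ref{l-res}, $\Delta_{l,\kappa}=\widetilde\Delta_{l,\kappa}-\widetilde\Delta_{-l,\kappa}$. Let $E_\kappa(\tau,\eta)$ be the space of odd functions in $\Theta_{\kappa+2}(\tau)$ which vanish on $\{0,a,-a\}+\Z+\Z\tau$. Division by $\theta(\lambda-a,\tau)\theta(\lambda,\tau)\theta(\lambda+a,\tau)$ identifies it with $\Theta_{\kappa-4}(\tau)^{\mathrm{even}}$, so its dimension is $\kappa-3$.

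\begin{thm}[\cite{FV1}, Theorem 3.1]\label{t-basis}
Assume \eqref{e-hyp}.
\begin{enumerate}
\item[(i)] For admissible $l$, the series $\widetilde\Delta_{l,\kappa}$ converges locally uniformly to an entire function of $\lambda$.
\item[(ii)] Its sum is $e^{2\pi i\eta l^2/\kappa}Q(al,\sig,\eta)\,I_{l,\kappa}$, where
\[
I_{l,\kappa}=\int_\gamma W(t)\,\theta(\lambda+t,\tau)\,\theta(al+t,\sig)\,e^{-2\pi ilt/\kappa}\,
\theta_{l,\kappa}\bigl(\tfrac{2t}\kappa-\lambda,\tau\bigr)\,dt.
\]
\item[(iii)] The functions $\Delta_{l,\kappa}$, $2\le l\le\kappa-2$, are a basis of $E_\kappa(\tau,\eta)$.
\end{enumerate}
\end{thm}

We first construct the dual basis.

\subsection{Orthogonality relation}
The poles $\pm a+r+s\tau$ of $Q(\lambda,\tau,\eta)$ are distinct and simple, with residues $\pm e^{2\pi is^2\tau\pm4\pi isa}$. Let $\gamma_0$ be a cycle in $\C/2\Z$ separating the poles with $s>0$ from those with $s\le0$, and let $\gamma_N=\gamma_0+N\tau$, $N\in\Z$. For $j\in\Z$ and a $2$-periodic function $f$, resonant for $(\tau,\sig,a)$, set
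\[
L_j(f)=\frac1{8\pi^2}\int_{\gamma_N}f(\lambda)\,u^*(\lambda,aj)\,Q(\lambda,\tau,\eta)\,d\lambda .
\]
This does not depend on $N$. Indeed, $u^*$ is resonant for $(\tau,\sig,-a)$, so the value of $fu^*$ at $a+r+s\tau$ is $e^{-8\pi isa}$ times its value at $-a+r+s\tau$. The residues of the integrand at these two points therefore cancel.

The substitutions $\lambda\mapsto-\lambda$ and $\lambda\mapsto\lambda+1$ preserve resonance and replace $\gamma_N$ by cycles equivalent to $\gamma_{-N-1}$ and $\gamma_N$. They give
\begin{equation}\label{e-sym}
L_j\bigl(f(-\lambda)\bigr)=L_{-j}(f),\qquad L_j\bigl(f(\lambda-1)\bigr)=(-1)^{j+1}L_j(f).
\end{equation}

\begin{proposition}\label{p-ort}
For $j,n\in\Z$ we have $L_j\bigl(u(\,\cdot\,,an)\bigr)=\delta_{j,n}\,Q(an,\sig,\eta)^{-1}$.
\end{proposition}

\begin{proof}
The gamma functions cancel in the product $WW^*$. Its coefficient of $(t-a)^{-2}$ gives
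\[
c\,c^*=\frac{4\pi^2}{\theta(2a,\tau)\theta'(0,\tau)\,\theta(2a,\sig)\theta'(0,\sig)}\,.
\]
In particular $d=c\,\theta(2a,\sig)\theta'(0,\sig)$ is not zero. The cycles $\gamma_N$ stay at a fixed distance from the zeros of $\theta(\lambda\pm a,\tau)$. Hence, by Lemma \ref{l-as}, uniformly for $\lambda\in\gamma_N$ and $N\ge0$,
\begin{align}
u(\lambda,an)&=e^{-\pi in\lambda}\,\theta(\lambda-a,\tau)\bigl(c\,\theta(an-a,\sig)+O(e^{-\delta N})\bigr),\notag\\
\frac{u^*(\lambda,aj)\,Q(\lambda,\tau,\eta)}{8\pi^2}
&=\frac{e^{\pi ij\lambda}}{\theta(\lambda-a,\tau)}
\Bigl(\frac{\theta(aj+a,\sig)}{2d}+O(e^{-\delta N})\Bigr).\label{e-dual}
\end{align}
Multiply these expressions and let $N\to+\infty$. If $j>n$, the product tends to $0$. If $j=n$, it tends to the constant $\frac12Q(an,\sig,\eta)^{-1}$, and $\int_{\gamma_N}d\lambda=2$. The case $j<n$ reduces to the first one by \eqref{e-sym}.
\end{proof}

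This is the degenerate inversion relation of \cite{FV1}, with the constant and the sign of one argument corrected.

\subsection{Proof of Theorem \ref{t-basis}}
By \eqref{e-per}, the function
\[
b_j(t)=e^{\pi iaj^2/\kappa}\,Q(aj,\sig,\eta)\,\theta(aj+t,\sig)\,e^{-2\pi ijt/\kappa}
\]
satisfies $b_{j+\kappa}=-b_j$. So the term of $\widetilde\Delta_{l,\kappa}$ with index $j\in l+2\kappa\Z$ is
\[
\int_\gamma W(t)\,\theta(\lambda+t,\tau)\,b_l(t)\,e^{\pi i\tau j^2/2\kappa+\pi ij(2t/\kappa-\lambda)}\,dt .
\]
The last factor is the general term of $\theta_{l,\kappa}(2t/\kappa-\lambda,\tau)$, and this series converges absolutely and uniformly on compact sets. This proves (i) and (ii), as in \cite{FV1}.

The integrand of $I_{l,\kappa}$ belongs to $\Theta_{\kappa+2}(\tau)$ as a function of $\lambda$. Thus $\Delta_{l,\kappa}$ is an odd element of $\Theta_{\kappa+2}(\tau)$, and it is resonant by Lemma \ref{l-res}. Every odd resonant $f\in\Theta_{\kappa+2}(\tau)$ lies in $E_\kappa(\tau,\eta)$. Indeed, an odd theta function of level $\kappa+2$ satisfies
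\[
f(z+r+s\tau)=-e^{-2\pi i(\kappa+2)sz}f(-z+r+s\tau).
\]
For $z=0$ this gives $f(r+s\tau)=0$. For $z=a$ it is \eqref{e-res} with the opposite sign, so $f(\pm a+r+s\tau)=0$.

Finally, applying Proposition \ref{p-ort} term by term, we get
\begin{equation}\label{e-db}
L_j(\Delta_{l,\kappa})=e_j\,\delta_{j,l},\qquad 2\le j,l\le\kappa-2 .
\end{equation}
So these $\kappa-3$ functions are linearly independent, and (iii) follows.
\hfill$\square$

\section{Modular transformation properties}

\subsection{Formulas}
If $\eta/\tau\notin\R$, choose $\eps=\pm1$ so that $\im(\eps\eta/\tau)<0$, and introduce the triples
\[
(\tau_1,\sig_1,a_1)=\Bigl(-\frac1\tau,\frac{\eps\sig}\tau,\frac{\eps a}\tau\Bigr),\qquad
(\tau_2,\sig_2,a_2)=\Bigl(-\frac1\sig,-\frac1{\sig_1},-\frac\eps\kappa\Bigr).
\]
The first has $\sig_1=-\kappa a_1$ and satisfies \eqref{e-hyp}. The second is regular, since $2a_2\in\R\setminus\Z$. We write $\eta_k=a_k/2$, $u_k$, $v_k$, $c_k$ for the corresponding objects. By \eqref{e-c}, $c_1,c_2\ne0$. All square roots have positive real part.

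\begin{thm}[cf.\ \cite{FV1}, Theorem 4.1]\label{t-mod}
Assume \eqref{e-hyp} and let $2\le l\le\kappa-2$.
\begin{enumerate}
\item[(i)] $\Delta_{l,\kappa}(\lambda,\tau+1,\eta)=e^{\pi il^2/2\kappa}\Delta_{l,\kappa}(\lambda,\tau,\eta)$.
\item[(ii)] If $\eta/\tau\notin\R$, then
\[
C\,e^{-\pi i(\kappa+2)\lambda^2/2\tau}\,
\Delta_{l,\kappa}\Bigl(\frac\lambda\tau,-\frac1\tau,\frac{\eps\eta}\tau\Bigr)
=\sum_{j=2}^{\kappa-2}\Delta_{j,\kappa}(\lambda,\tau,\eta)\,S_{j,l},
\]
where $C=-2\pi i\sqrt{2\kappa i/\tau}\;e^{\pi i\Phi}$ and
\begin{gather*}
S_{j,l}=\eps\,Q\Bigl(\frac l\kappa,\sig_2,\eta_2\Bigr)
\Bigl(u_2\Bigl(\frac j\kappa,-\frac l\kappa\Bigr)-u_2\Bigl(\frac j\kappa,\frac l\kappa\Bigr)\Bigr),\\
\Phi=\frac{a^2}\tau+\frac{a-a_1}\kappa+
\frac{2a^2+\tau^2+\sig^2+3\tau\sig+3\eps(\tau-\sig)+1}{3\kappa\tau}\,.
\end{gather*}
\end{enumerate}
\end{thm}

The cases $\eps=1$ and $\eps=-1$ are parts (ii) and (iii) of the theorem in \cite{FV1}, except that the factor $\eps$ in $S_{j,l}$ is absent there. An independent check of this sign is given at the end of the section.

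By \eqref{e-db}, we have to compute the value of $L_j$ on the left hand side. We identify it with $u_2$ by comparing resonance relations and asymptotics.

\subsection{Uniqueness}
In the next lemma $\tau,\sig$ are arbitrary points of the upper half plane.

\begin{lemma}\label{l-un}
Let $a\ne0$ be real and $\mu\in\C$. Suppose that $g$ is entire, $g(\lambda+1)=-g(\lambda)$, and $e^{-\pi i\lambda\mu/a}g(\lambda)$ is resonant for $(\tau,\sig,a)$. If
$g(\lambda)=O\bigl(m(\lambda,\tau)e^{-\delta|\im\lambda|}\bigr)$, then $g=0$.
\end{lemma}

\begin{proof}
By the bound on $g$, the series
\[
H(\lambda,t)=\sum_{s\in\Z}(-1)^se^{\pi is^2\tau+2\pi is(\lambda+t)}g(\lambda+s\tau)
\]
converges locally uniformly for $\lambda\in\C$ and $t$ in a strip around $\R$. Under the shifts of $\lambda$ by $1$ and $\tau$ it transforms like $\theta(\lambda+t,\tau)$. Hence $H(\lambda,t)=\varphi(t)\theta(\lambda+t,\tau)$ for some $\varphi$.

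Let $h(t)=H(-a,t)$. Resonance says that $h(t+\sig)=e^{-2\pi i\mu}H(a,t)$, term by term. So the Fourier series $h$ converges near both $\R$ and $\R+\sig$, hence also between them, and
\[
h(t+\sig)=e^{-2\pi i\mu}\,\frac{\theta(t+a,\tau)}{\theta(t-a,\tau)}\,h(t).
\]
Suppose $h\ne0$, and take a horizontal circle in $\C/\Z$ slightly below $\R/\Z$ on which $h$ has no zeros. Since $a$ is real, the ratio of theta functions has winding number zero along this circle. By the argument principle, $h$ has no zeros between the circle and its translate by $\sig$. But $h(a)=0$. Thus $h=0$, so $H=0$, and the constant Fourier coefficient $g(\lambda)$ of $H$ vanishes.
\end{proof}

\subsection{A Gaussian integral}
We use Jacobi's transformation
\begin{equation}\label{e-jac}
\theta\Bigl(\frac z\tau,-\frac1\tau\Bigr)=J(\tau)\,e^{\pi iz^2/\tau}\theta(z,\tau),\qquad J(\tau)=-i\sqrt{-i\tau},
\end{equation}
and the elementary identity $m(z/\tau,-1/\tau)=|e^{\pi iz^2/\tau}|\,m(z,\tau)$. Write $\xi=\lambda-w$ and set
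\begin{align*}
G(\lambda,w)&=e^{\pi i\kappa(\tau_1-2a_1)w^2/2-\pi i(\kappa+2)\lambda^2/2\tau}\,u_1(\lambda/\tau,\sig_1w)\\
&=e^{-\pi i\kappa\xi^2/2\tau}\,e^{\pi i(\tau_1\lambda^2+\sig_1w^2)}\,v_1(\lambda/\tau,\sig_1w).
\end{align*}
This function has the following three properties.

\smallskip
(a) \emph{We have $G(-\lambda,-w)=G(\lambda,w)=G(\lambda+1,w+1)$.} The second equality follows by applying \eqref{e-per} to the integrand of $v_1$.

\smallskip
(b) \emph{$G$ is resonant in $\lambda$ for $(\tau,\sig,a)$, and in $w$ for $(\sig_2,\tau_2,a_2)$.} Use the first expression and Lemma \ref{l-res}. Passing from $\lambda=-a+r+s\tau$ to $a+r+s\tau$ multiplies $u_1$ by $e^{2\pi i(\kappa+2)ar/\tau}$ and the exponential by $e^{-2\pi i(\kappa+2)a(r+s\tau)/\tau}$. The product is $e^{2\pi is(\sig-2a)}$. Passing from $w=-\eps a_2+r+s\sig_2$ to $\eps a_2+r+s\sig_2$ gives the factors $e^{2\pi i(\tau_1-2a_1)r}$ and $e^{-2\pi i(\tau_1-2a_1)(r+s\sig_2)}$. The product is $e^{2\pi is\eps(\tau_2-2a_2)}$.

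\smallskip
(c) \emph{Uniformly in $\lambda,w$,}
\begin{multline}\label{e-G}
G(\lambda,w)=\frac{c_1J(\tau)}{J(\sig_1)}\,e^{\pi i(a^2-aa_2-2a\xi-\kappa\xi^2/2)/\tau}
\Bigl(\theta(\lambda-a,\tau)\theta(w-a_2,\sig_2)\\
+m(\lambda-a,\tau)m(w,\sig_2)\,O\bigl(e^{-\delta y}+e^{-\delta'y}\bigr)\Bigr),
\end{multline}
\emph{where $y=\beta\im w+O(|\xi|)$ and $\beta>0$.} To see this, apply Lemma \ref{l-as} to $v_1(\eps\lambda/\tau,\eps\sig_1w)=v_1(\lambda/\tau,\sig_1w)$. The leading term is
$c_1\theta((\lambda-a)/\tau,\tau_1)\,\theta(\sig_1(w-a_2),\sig_1)$, and \eqref{e-jac} gives \eqref{e-G}. The quantity $y$ is a real linear function of $(\lambda,w)$. It is $0$ at $(1,1)$ and $\im\sig/\im\sig_1>0$ at $(\tau,\tau)$, so it has the stated form.

\smallskip
By (c), $G$ decays like a Gaussian in $\lambda$ on horizontal strips, locally uniformly in $w$. Thus $\widehat G(\lambda,w)=\sum_{k\in\Z}G(\lambda+2k,w)$ is entire, is $2$-periodic in $\lambda$, and satisfies (a) and (b).

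\begin{proposition}\label{p-gauss}
For $j\in\Z$ and $w\in\C$ we have
$L_j\bigl(\widehat G(\,\cdot\,,w)\bigr)=B\,e_j\,u_2(\eps j/\kappa,w)$, where
\[
B=-\frac{\eps\,c_1}{2d\,c_2}\,\frac{J(\tau)}{J(\sig)J(\sig_1)}\sqrt{\frac{2\tau}{i\kappa}}\,
\exp\pi i\Bigl(\frac{a^2}\tau+\frac{2a^2}{\kappa\tau}+\frac{a+a_1}\kappa\Bigr).
\]
\end{proposition}

\begin{proof}
Write the difference of the two sides as $e^{\pi ijw}g_j(w)$. It is resonant for $(\sig_2,\tau_2,a_2)$ by (b) and Lemma \ref{l-res}. By (a) and \eqref{e-sym}, $g_j(w+1)=-g_j(w)$ and $g_j(-w)=g_{-j}(w)$. In view of Lemma \ref{l-un}, with $\mu=\eps j/\kappa$, it suffices to prove for every $j$ that
\begin{equation}\label{e-small}
g_j(w)=O\bigl(m(w,\sig_2)e^{-\delta\im w}\bigr),\qquad \im w\ge0 .
\end{equation}

Compute $L_j$ on $\gamma_N$ with $N=\lfloor\im w/\im\tau\rfloor$, and unfold the sum over $k$. We get the integral of the product of \eqref{e-dual} and \eqref{e-G} over the preimage of $\gamma_N$ in $\C$. There $\im\xi$ and $m(\lambda-a,\tau)/|\theta(\lambda-a,\tau)|$ are bounded independently of $w$. The Gaussian in $\xi$ absorbs all factors $e^{O(|\xi|)}$, so the contribution of the error terms to $g_j$ is as in \eqref{e-small}.

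In the product of the leading terms, $\theta(\lambda-a,\tau)$ cancels. The small circles then contribute nothing, and the remaining integral is
\[
\int_\R e^{\pi ij\xi-\pi i(2a\xi+\kappa\xi^2/2)/\tau}d\xi
=\sqrt{\frac{2\tau}{i\kappa}}\;e^{\pi i(j\tau-2a)^2/2\kappa\tau}.
\]
By \eqref{e-jac},
$\theta(aj+a,\sig)=-\eps J(\sig)^{-1}e^{\pi ia(j+1)^2/\kappa}\,\theta(\eps j/\kappa-a_2,\tau_2)$.
Collecting the factors, we find that the leading term of the left hand side is
\[
B\,e_j\,e^{\pi ijw}\,c_2\,\theta(\eps j/\kappa-a_2,\tau_2)\,\theta(w-a_2,\sig_2).
\]
By Lemma \ref{l-as}, the right hand side has the same leading term, with an error of the same form. This proves \eqref{e-small}.
\end{proof}

\subsection{Proof of Theorem \ref{t-mod}}
Part (i) holds because $u$ is $1$-periodic in $\tau$, and $j^2\equiv l^2\bmod4\kappa$ for $j\in\pm l+2\kappa\Z$.

For (ii), let $F_l(\lambda)=e^{-\pi i(\kappa+2)\lambda^2/2\tau}\widetilde\Delta_{l,\kappa}(\lambda/\tau,\tau_1,\eta_1)$. By \eqref{e-jac}, the term with index $n$ of this series is
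\[
e^{2\pi ia_1n^2/\kappa}Q(a_1n,\sig_1,\eta_1)\,G\Bigl(\lambda,-\frac n\kappa\Bigr)
=\frac{\eps\,e^{2\pi ia_1/\kappa}}{\sig_1}\,Q\Bigl(\frac n\kappa,\sig_2,\eta_2\Bigr)\,G\Bigl(\lambda,-\frac n\kappa\Bigr).
\]
Summing over $n\in l+2\kappa\Z$ and using (a), we get
\[
F_l(\lambda)=\eps\,\sig_1^{-1}e^{2\pi ia_1/\kappa}\,Q(l/\kappa,\sig_2,\eta_2)\,\widehat G(\lambda,-l/\kappa).
\]
Thus $F_l$ is $2$-periodic and resonant. By its definition it has the multiplier of level $\kappa+2$ under $\lambda\mapsto\lambda+2\tau$. So the odd function $F_l-F_{-l}$ lies in $E_\kappa(\tau,\eta)$. By Theorem \ref{t-basis}, formula \eqref{e-db} and Proposition \ref{p-gauss},
\[
F_l-F_{-l}=K\sum_{j=2}^{\kappa-2}\Delta_{j,\kappa}\,S_{j,l},\qquad K=\eps\,\sig_1^{-1}e^{2\pi ia_1/\kappa}B .
\]

It remains to check that $K=1/C$. Inserting \eqref{e-c} and using $D(-1/\tau)^2=-i\tau D(\tau)^2$, we obtain
\[
\frac{c_1}{d\,c_2}=-\frac{\sig\sig_1}{2\pi\tau}\,X,\qquad
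K=\frac{i\sqrt{\eps\tau}}{2\pi\sqrt{2\kappa}}\,X
\exp\pi i\Bigl(\frac{a^2}\tau+\frac{2a^2}{\kappa\tau}+\frac{a+3a_1}\kappa\Bigr),
\]
where, with $\phi=2a+(\tau-\sig-\tau_1-\sig_1+\tau_2+\sig_2)/12$,
\[
X=\frac{e^{\pi i\phi}\,\Gamma(2a_1,\tau_1,\sig_1)}{\Gamma(2a,\tau,\sig)\,\Gamma(2a_2,\tau_2,\sig_2)\,\theta_0(2a,\sig)}\,.
\]
The modular relation of the gamma function \cite[Theorem 4.1]{FV3} states that, for $\im(\sig/\tau)>0$,
\begin{equation}\label{e-three}
\Gamma\Bigl(\frac z\tau,-\frac1\tau,\frac\sig\tau\Bigr)
=e^{\pi iY(z)}\,\Gamma\Bigl(\frac{z-\tau}\sig,-\frac1\sig,-\frac\tau\sig\Bigr)\,\Gamma(z,\tau,\sig),
\end{equation}
where
\begin{multline*}
Y(z)=\frac{z^3}{3\tau\sig}-\frac{\tau+\sig-1}{2\tau\sig}z^2
+\frac{\tau^2+\sig^2+3\tau\sig-3\tau-3\sig+1}{6\tau\sig}z\\
+\frac{(\tau+\sig-1)(\tau^{-1}+\sig^{-1}-1)}{12}\,.
\end{multline*}
Also, \eqref{e-jac} gives $\theta_0(z/\tau,-1/\tau)=e^{\pi iR(z,\tau)}\theta_0(z,\tau)$ with
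\[
R(z,\tau)=\frac{z^2+z}\tau-z+\frac{\tau+\tau^{-1}}6-\frac12\,.
\]
For $\eps=1$ use \eqref{e-three} at $z=2a$. For $\eps=-1$ use it at $z=-2a$, with $\tau$ and $\sig$ interchanged. Together with \eqref{e-gam}, this gives respectively
\[
X=e^{\pi i(\phi+Y(2a)+R(2a,\sig))},\qquad X=e^{\pi i(\phi-Y(-2a)-R(-2a,\tau))}.
\]
Since $a/\sig=-1/\kappa$, in both cases the exponent is $\pi i$ times
\[
-\frac\eps4-\frac{2a^2}\tau-\frac{2(a+a_1)}\kappa
-\frac{8a^2+\tau^2+\sig^2+3\tau\sig+3\eps(\tau-\sig)+1}{3\kappa\tau}\,.
\]
As $\sqrt{\eps\tau}\,e^{-\pi i\eps/4}=\sqrt{-i\tau}$, we conclude that
$K=i\sqrt{-i\tau}\,e^{-\pi i\Phi}/(2\pi\sqrt{2\kappa})=1/C$.
\hfill$\square$

\medskip
\noindent{\bf Remark.}
The factor $\eps$ in $S_{j,l}$ can be checked for $\kappa=4$. Two successive applications of (ii) have opposite values of $\eps$ and send $\lambda$ to $-\lambda$. The two constants $C$ have product $-32\pi^2$, so the two numbers $S_{2,2}$ must have product $32\pi^2$. As $\eta\to0$ along a ray, $\im\tau_2$ and $\im\sig_2$ tend to infinity. Then $Q(\frac12,\sig_2,\eta_2)\to-2\pi\eps$ and $u_2(\frac12,\mp\frac12)\to\pm(1-i\eps)$. Hence $S_{2,2}\to-4\pi(1-i\eps)$, which gives the required product. Without the factor $\eps$ the product would be $-32\pi^2$.

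\section{Elliptic Macdonald polynomials}

Let $x=e^{\pi i\lambda}$, $q=e^{-2\pi i\eta}$, $p=e^{2\pi i\tau}$, and $l=j+2$ with $0\le j\le\kappa-4$. In the notation of \cite{FV1}, the elliptic and ordinary Macdonald polynomials are
\begin{gather*}
P_{j,\kappa}=\frac{e^{3\pi i\tau/4}\,\Delta_{l,\kappa}(\lambda,\tau,\eta)}
{e_l\,\theta(\lambda-a,\tau)\theta(\lambda,\tau)\theta(\lambda+a,\tau)}\,,\\
P^{(2)}_j=\frac{x^{l+1}-x^{-l-1}-\alpha\,(x^{l-1}-x^{1-l})}{(qx-q^{-1}x^{-1})(x-x^{-1})(q^{-1}x-qx^{-1})}\,,
\qquad \alpha=\frac{q^{l+1}-q^{-l-1}}{q^{l-1}-q^{1-l}}\,.
\end{gather*}

\begin{corollary}[\cite{FV1}, Theorem 5.2]
The functions $P_{j,\kappa}$ are a basis of $\Theta_{\kappa-4}(\tau)^{\mathrm{even}}$. As $p\to0$, we have $P_{j,\kappa}=A_{j,\kappa}(q)P^{(2)}_j+O(p)$ with $A_{j,\kappa}(q)\ne0$.
\end{corollary}

\begin{proof}
We follow \cite{FV1}. The first claim restates Theorem \ref{t-basis} (iii). For small $p$ all integration cycles can be chosen independent of $p$. The integral representation shows that $\Delta_{l,\kappa}/e_l$ is holomorphic at $p=0$, and that its value there is a linear combination of $x^{l+1}-x^{-l-1}$ and $x^{l-1}-x^{1-l}$. This value vanishes at $x=q$, so it is a multiple of the numerator of $P_j^{(2)}$. It is not zero, since $u^*$ and $Q$ are holomorphic at $p=0$ and so the identity $L_l(\Delta_{l,\kappa}/e_l)=1$ persists in the limit. Finally, $e^{-\pi i\tau/4}\theta(z,\tau)=2\sin(\pi z)(1+O(p))$.
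\end{proof}

\end{document}
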